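\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\{-1,1\}}
\newcommand{\cZ}{\mathcal Z}

\title{The Antipodal Hellinger Inequality\\by Counting Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ky proved the Hellinger conjecture for antipodal Boolean functions by
bounding a nuclear norm and solving a matching problem between two spectra.
We give a shorter proof that needs neither step. Counting unknowns against
linear equations produces low-degree polynomials that are orthonormal on
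both level sets of the function. Bessel's inequality and the binomial
theorem then give the sharp bound, in every dimension and at every noise
level. The argument covers arbitrary independent binary-input channels.
For binary symmetric noise it also identifies the cases of equality.
\end{abstract}

\section{Introduction and main results}\label{sec:intro}

Suppose that we see a noisy copy of a random string and wish to know the
value of a Boolean function on the original. The Hellinger
conjecture~\cite{ABCKN17}, in its balanced form, says that the two
possible values are easiest to tell apart when the function is a single
coordinate, with overlap measured by the Bhattacharyya coefficient.
Ky~\cite{Ky26} gave a spectral proof for functions that change sign with
their input. We obtain his two main theorems from a dimension count.

Let $n\ge1$, write $[n]=\{1,\ldots,n\}$ and $N=2^n$, and take $X$ uniform
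on $\Q^n$. We call $f:\Q^n\to\Q$ \emph{antipodal} if $f(-x)=-f(x)$ for all
$x$. The \emph{signed dictators} $f(x)=\pm x_i$ are examples.
Given $0\le\rho\le1$, \emph{binary symmetric noise} produces $Y$ from $X$
by reversing each sign with probability $(1-\rho)/2$, independently.
We write $T_\rho u(y)=\E[u(X)\mid Y=y]$.

\begin{theorem}[Antipodal Hellinger inequality]\label{thm:main}
If $f:\Q^n\to\Q$ is antipodal and $0\le\rho\le1$, then
\begin{equation}\label{eq:main}
 \E\sqrt{1-(T_\rho f(Y))^2}\ge\sqrt{1-\rho^2}.
\end{equation}
The two sides agree when $f$ is a signed dictator.
\end{theorem}

More generally, let $Y$ be the output of any channel $W$ with input $X$.
Put $\psi(t)=\sqrt{1-t^2}$ and
\[
 \cZ_W(f)=\E\,\psi\bigl(\E[f(X)\mid Y]\bigr).
\]
In a \emph{product channel}, each $X_i$ is sent through its own independent
channel, whose output $Y_i$ may lie in any measurable space.
Let $p_i$ and $q_i$ be the densities of $Y_i$ given $X_i=1$ and $X_i=-1$,
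relative to a finite measure $\nu_i$. The \emph{affinity} of coordinate $i$
is $Z_i=\int\sqrt{p_iq_i}\,d\nu_i\in[0,1]$. For binary symmetric noise,
$Z_i=\sqrt{1-\rho^2}$ and $\cZ_W(f)$ is the left side of~\eqref{eq:main}.

\begin{theorem}[Product channels]\label{thm:channels}
If $W$ is a product channel and $f:\Q^n\to\Q$ is antipodal, then
$\cZ_W(f)\ge\min_iZ_i$. The two sides agree for $f(x)=\pm x_i$ when
$Z_i$ is the smallest affinity.
\end{theorem}

\subsection{Why polynomials help}

Any family of functions that is orthonormal on each of the two level sets
of $f$ gives a lower bound on $\cZ_W(f)$, and the bound is large when the
functions have low degree. For the dictator $x_n$, the multilinear
monomials in $x_1,\ldots,x_{n-1}$ form such a family and give the exact
value. We show that every antipodal function has a family with the same
degrees. A homogeneous polynomial is even or odd, so homogeneous
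polynomials that are orthonormal on one level set are automatically
orthonormal on the other. Thus only half of the conditions must be
imposed, and there are just enough monomials to meet them.

\subsection{Related work}

The conjecture is due to Anantharam, Bogdanov, Chakrabarti, Jayram, and
Nair~\cite{ABCKN17}, who showed that it implies the conjecture of Courtade
and Kumar~\cite{CK14}. Proofs of the latter include
\cite{KT26,CGJLMNW26,KS26}. A preprint of OpenAI~\cite{OpenAI26} proves the
Hellinger conjecture for all Boolean functions. For balanced functions,
Chen, Watanabe, and Yu~\cite{CWY26} and Javanmard, Mirrokni, and
Woodruff~\cite{JMW26} prove the stronger symmetric stability inequality of
order $1/2$. Each of these last three works contains
Theorem~\ref{thm:main}, and each combines an induction on the dimension
with computer-checked certificates.

The closest work is that of Ky~\cite{Ky26}, to whom
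Theorems~\ref{thm:main} and~\ref{thm:channels} are due. We take from it the
use of square-root densities, their Walsh diagonalization, the role of
even and odd functions, and the plan of lowering all affinities to the
smallest. The closing binomial sum also has a counterpart there.
Ky's proof passes through a nuclear-norm bound for a Gram matrix,
Mirsky's eigenvalue inequality, a lemma on exchanging invariant subspaces,
a threshold formula for matching costs, and the determination of an optimal
matching. Here Bessel's inequality replaces the first of these steps, and
Lemma~\ref{lem:family} replaces the other four. No singular values or
eigenvalue comparison theorems are needed.

Two further ideas are classical. Choosing orthonormal vectors from
prescribed subspaces by counting dimensions is the device behind minimax
principles such as Wielandt's~\cite{Wielandt55}.
Proposition~\ref{prop:bessel} is an elementary form of the fact that
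quantum fidelity is at most the Bhattacharyya coefficient of any
measurement~\cite{FC95}. The new ingredient is the family of polynomials
in Lemma~\ref{lem:family}. None of the cited results is assumed in our
proofs.

Sections~\ref{sec:bound} and~\ref{sec:proof} prove the two theorems.
Section~\ref{sec:scope}, which they do not depend on, treats equality and
the reach of the method.

\section{A lower bound from orthonormal functions}\label{sec:bound}

In this section the channel $W$ and the Boolean function $f$ are arbitrary.
Let $w_x$ be the density of $Y$ given $X=x$, relative to a finite measure
$\nu$. Put
\[
 A=f^{-1}(1),\qquad B=f^{-1}(-1),\qquad
 s_A=\sum_{x\in A}w_x,\qquad s_B=\sum_{x\in B}w_x.
\]
Then $Y$ has density $(s_A+s_B)/N$, and $\E[f(X)\mid Y]$ is the value of
$(s_A-s_B)/(s_A+s_B)$ at $Y$. Therefore
$\cZ_W(f)=\frac2N\int\sqrt{s_As_B}\,d\nu$, or equivalently
\begin{equation}\label{eq:square}
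 N\bigl(1+\cZ_W(f)\bigr)=\int\bigl(\sqrt{s_A}+\sqrt{s_B}\bigr)^2\,d\nu.
\end{equation}
For real functions $u,v$ on the cube and a subset $E$ of the cube, define
\[
 \langle u,v\rangle_E=\sum_{x\in E}u(x)v(x),\qquad
 Vu(y)=\sum_{x\in\Q^n}u(x)\sqrt{w_x(y)}.
\]

\begin{proposition}[Bessel bound]\label{prop:bessel}
If $u_1,\ldots,u_m$ are orthonormal for $\langle\cdot,\cdot\rangle_A$ and
also for $\langle\cdot,\cdot\rangle_B$, then
\[
 \sum_{j=1}^m\int(Vu_j)^2\,d\nu\le N\bigl(1+\cZ_W(f)\bigr).
\]
\end{proposition}

\begin{proof}
Fix $y$, let $g(x)=\sqrt{w_x(y)}$, and define $a,b\in\R^m$ by
$a_j=\langle u_j,g\rangle_A$ and $b_j=\langle u_j,g\rangle_B$.
Bessel's inequality bounds their Euclidean lengths:
$|a|^2\le s_A(y)$ and $|b|^2\le s_B(y)$. Hence
\begin{equation}\label{eq:pointwise}
 \sum_j(Vu_j(y))^2=|a+b|^2\le(|a|+|b|)^2
 \le\bigl(\sqrt{s_A(y)}+\sqrt{s_B(y)}\bigr)^2.
\end{equation}
Integrate and use~\eqref{eq:square}.
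\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

From now on $f$ is antipodal, so $B=-A$. The Walsh functions
$\chi_T(x)=\prod_{i\in T}x_i$, for $T\subseteq[n]$, are orthogonal on the
cube and have squared norm $N$.

\subsection{Polynomials orthonormal on both level sets}

Put $m=2^{n-1}$. List the subsets of $[n-1]$ as $R_1,\ldots,R_m$ so that
their sizes $d_j=|R_j|$ are nondecreasing.

\begin{lemma}[Dimension count]\label{lem:family}
There are homogeneous polynomials $u_1,\ldots,u_m$ of degrees
$d_1,\ldots,d_m$ that are orthonormal on $A$ and on $B$.
\end{lemma}

\begin{proof}
Suppose $u_1,\ldots,u_{j-1}$ have been chosen. The $j$ monomials
\[
 x_n^{\,d_j-d_k}\prod_{i\in R_k}x_i,\qquad k=1,\ldots,j,
\]
all have degree $d_j$. On the cube they are distinct Walsh functions, so
they are linearly independent there. Some nontrivial combination $u_j$ of
them satisfies the $j-1$ homogeneous linear equations
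$\langle u_j,u_k\rangle_A=0$, $k<j$.
Since $B=-A$ and $u_k(-x)=(-1)^{d_k}u_k(x)$,
\begin{equation}\label{eq:reflect}
 \langle u_j,u_k\rangle_B=(-1)^{d_j+d_k}\langle u_j,u_k\rangle_A,
 \qquad k\le j.
\end{equation}
Thus $u_j$ is orthogonal to its predecessors on $B$ as well, and it has
the same norm on $A$ as on $B$. This norm is positive, because $u_j$ is not
identically zero on the cube. Rescale it to $1$.
\end{proof}

\subsection{Equal affinities}\label{sec:equal}

Let $W$ be a product channel with $Z_i=h$ for all $i$, and take
$\nu=\bigotimes_i\nu_i$. Summing over one coordinate at a time gives
\[
 V\chi_T=\prod_{i\notin T}\bigl(\sqrt{p_i}+\sqrt{q_i}\bigr)
         \prod_{i\in T}\bigl(\sqrt{p_i}-\sqrt{q_i}\bigr),
\]
where the $i$th factor is a function of $y_i$.
In $L^2(\nu_i)$, the two functions $\sqrt{p_i}\pm\sqrt{q_i}$ are orthogonal
and have squared norms $2(1\pm h)$. So the $V\chi_T$ are orthogonal in
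$L^2(\nu)$, with squared norms $N\lambda_{|T|}$, where
\[
 \lambda_d=(1+h)^{n-d}(1-h)^d\qquad(0^0=1).
\]
On the cube, a polynomial $u$ of degree at most $d\le n$ has the form
$\sum_{|T|\le d}c_T\chi_T$. As $\lambda_0\ge\cdots\ge\lambda_n$,
\begin{equation}\label{eq:degree}
 \int(Vu)^2\,d\nu=N\sum_{|T|\le d}\lambda_{|T|}c_T^2
 \ge\lambda_d\sum_xu(x)^2.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The polynomials of Lemma~\ref{lem:family} satisfy $\sum_xu_j(x)^2=2$.
Proposition~\ref{prop:bessel}, inequality~\eqref{eq:degree}, and the
binomial theorem give
\begin{equation}\label{eq:chain}
 \begin{aligned}
 N\bigl(1+\cZ_W(f)\bigr)&\ge\sum_{j=1}^m\int(Vu_j)^2\,d\nu\\
 &\ge2\sum_{R\subseteq[n-1]}(1+h)^{n-|R|}(1-h)^{|R|}=N(1+h).
 \end{aligned}
\end{equation}
Hence $\cZ_W(f)\ge h$. Binary symmetric noise is the case
$h=\sqrt{1-\rho^2}$. If $f(x)=\pm x_i$, then $T_\rho f(y)=\pm\rho y_i$
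and~\eqref{eq:main} is an equality.
\end{proof}

\subsection{Unequal affinities}

We equalize the affinities by giving the observer extra information.

\begin{proof}[Proof of Theorem~\ref{thm:channels}]
Let $h=\min_iZ_i$. The bound is trivial if $h=0$, so assume $h>0$.
Independently for each $i$, and independently of $(X,Y)$, let $Y_i'$ be an
erasure symbol with probability $h/Z_i$, and let $Y_i'=X_i$ otherwise.
The channel $W'$ from $X$ to $(Y,Y')$ is a product channel. Only erased
outputs contribute to its affinities, so they all equal $(h/Z_i)Z_i=h$.
Since $\psi$ is concave, Jensen's inequality conditional on $Y$
and~\eqref{eq:chain} yield
\[
 \cZ_W(f)\ge\cZ_{W'}(f)\ge h.
\]
If $f(x)=\pm x_i$, then $\E[f(X)\mid Y]=\pm\E[X_i\mid Y_i]$, and
\eqref{eq:square} for a single coordinate gives $\cZ_W(f)=Z_i$.
\end{proof}

\section{Equality and scope}\label{sec:scope}

\subsection{The cases of equality}

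The extremizers are not classified in~\cite{Ky26}. The following statement
is a consequence of the computer-assisted theorem
in~\cite[Theorem~1.1]{JMW26}. It can also be read off from the first $n$
of our polynomials.

\begin{proposition}[Extremizers]
Let $0<\rho<1$. An antipodal Boolean function with equality
in~\eqref{eq:main} is a signed dictator.
\end{proposition}

\begin{proof}
Let $\nu$ be counting measure, $h=\sqrt{1-\rho^2}$, and
$\sigma=\sqrt{(1-h)/(1+h)}\in(0,1)$. The formula for $V\chi_T$ shows that
$V=(1+h)^{n/2}T_\sigma$, since $T_\sigma\chi_T=\sigma^{|T|}\chi_T$.

Equality in~\eqref{eq:chain} forces equality in~\eqref{eq:pointwise} at
every $y$. As $s_A,s_B>0$, the vector $a$ is then a positive multiple of
$b$. Now $a_j+b_j=Vu_j(y)$ and $a_j-b_j=V(fu_j)(y)$, so
$T_\sigma(fu_j)=\theta\,T_\sigma u_j$ for a function $\theta$ that does not
depend on $j$. Since $u_1$ is a nonzero constant, $\theta=T_\sigma f$.

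Write $f=x_i\,\partial_if+r_i$, where neither $\partial_if$ nor $r_i$
depends on $x_i$. Expanding both products gives
\[
 T_\sigma(fx_i)-T_\sigma f\cdot T_\sigma x_i
 =(1-\sigma^2)\,T_\sigma\partial_if.
\]
The operator $T_\sigma$ is injective. Therefore $\sum_ic_i\partial_if=0$
whenever $\sum_ic_ix_i$ is one of the $n-1$ independent linear forms
$u_2,\ldots,u_n$. It follows that $\partial_if=v_i\varphi$ for all $i$,
with a fixed nonzero $v\in\R^n$ and a function $\varphi$ on the cube.

Choose $k$ with $v_k\ne0$. If $v_i\ne0$, then $\varphi=\partial_if/v_i$
does not depend on $x_i$. If $v_i=0$, then $f$ does not depend on $x_i$,
and neither does $\varphi=\partial_kf/v_k$. So $\varphi$ is constant, and
it is nonzero because $f$ is not constant. A Boolean function for which
$\partial_kf$ is a nonzero constant equals $\pm x_k$.
\end{proof}

\subsection{What the argument covers}

The same polynomials recover Ky's matrix bound for equal
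affinities~\cite[Theorem~3.3]{Ky26}. Let $C$ be the $A\times B$ matrix with
entries $\int\sqrt{w_xw_{x'}}\,d\nu$. The restrictions $\alpha_j$ and
$\beta_j$ of the $u_j$ to $A$ and $B$ are orthonormal bases, since
$|A|=|B|=m$. Hence
\[
 \sum_j\int(Vu_j)^2\,d\nu=N+2\sum_j\alpha_j^{\mathsf T}C\beta_j.
\]
The last sum is at most the nuclear norm of $C$, so the second inequality
in~\eqref{eq:chain} shows that this norm is at least $Nh/2$.

As observed in~\cite[Section~4]{Ky26}, it is enough that $f$ change sign
when the coordinates in some fixed nonempty set $S$ are reversed.
Revealing the bits outside $S$ cannot increase $\cZ_W(f)$ and leaves an
antipodal function of the others, so Theorem~\ref{thm:channels} gives
$\cZ_W(f)\ge\min_{i\in S}Z_i$.

Antipodality enters the proof only through~\eqref{eq:reflect}. For a
general balanced function, orthogonality on $B$ is a separate set of
conditions and the count in Lemma~\ref{lem:family} no longer suffices.
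We do not obtain a new proof in that case.

\end{document}
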